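\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\KC}{$(k,r)$-\textsc{Center}}
\newcommand{\COL}{$3$-\textsc{Coloring}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\QP}{\mathrm{QP}}
\newcommand{\SUBEXP}{\mathrm{SUBEXP}}

\title{Structural Parameters without a Decomposition:\\
Inapproximability of Mim-width and the Limits of\\
Dynamic Programming for $(k,r)$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\KC\ is solvable in polynomial time, for all $k$ and $r$, on graphs that come
with a branch decomposition of bounded mim-width, a parameter that generalizes
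treewidth and clique-width. It has been a long-standing question whether such a
decomposition can be computed, even very approximately. We answer it in the
negative. For $N$-vertex graphs we prove the following:
\begin{itemize}
\item For every constant $K$, it is NP-hard to distinguish linear mim-width at
most $2$ from mim-width greater than $K$. Hence, unless $\PP=\NP$, there are no
functions $f,g$ such that a decomposition of mim-width $f(w)$ can be found in
time $N^{g(w)}$ on graphs of mim-width $w$. The same holds for sim-width,
already at width $1$.
\item Unless NP has quasi-polynomial algorithms, the gap can be raised to $2$
versus $2^{(\log N)^{1-\epsilon}}$, for every $\epsilon>0$.
\item The hardness extends to the size of the dynamic programming tables
themselves. For all fixed $r$ and $C$, it is NP-hard to find a decomposition on
which \KC\ has tables of size $N^C$, even if one with tables of size $O(N^6)$
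exists. In particular, Boolean-width has no constant-factor approximation in
single-exponential time unless $\PP=\NP$.
\end{itemize}
All results follow from one deterministic reduction from \COL, which does not
use the PCP theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \KC\ problem asks whether a graph has a set of at most $k$ vertices (the
\emph{centers}) such that every vertex is within distance $r$ of one of them.
Our graphs are unweighted, and the case $r=1$ is \textsc{Dominating Set}.
Katsikarelis, Lampis and Paschos~\cite{KLP} studied how the complexity of \KC\
depends on the structure of the graph. They gave an $O^*((3r+1)^{\cw})$
algorithm, which takes a clique-width expression as part of its input. They
showed that for unbounded $r$ the problem is W[1]-hard already when
parameterized by feedback vertex set, and they asked what happens for other
structural parameters.

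For unbounded $r$, the natural goal is therefore polynomial time for every fixed
width, under as general a notion of width as possible. Jaffke, Kwon, Str{\o}mme
and Telle~\cite{JKST} achieved this for \emph{mim-width}~\cite{Vat}: given a
branch decomposition of mim-width $w$ of an $N$-vertex graph, \KC\ can be solved
in time $N^{O(w)}$, whatever $k$ and $r$ are. Mim-width is bounded whenever
treewidth, clique-width or rank-width is, and also on interval, permutation and
circular-arc graphs~\cite{BV}. Many other problems admit similar
algorithms~\cite{BTV13,BDJ}.

All these algorithms need the decomposition. For clique-width this is a mild
requirement, since an expression whose width is bounded by a function of the
optimum can be found in FPT time~\cite{OS}. For mim-width it has been the main
open question about the parameter (see, e.g., \cite{BBD}): are there functions
$f,g$ and an algorithm that, on graphs of mim-width $w$, finds a decomposition
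of mim-width $f(w)$ in time $N^{g(w)}$? A positive answer would make \KC, and
all the other problems just mentioned, polynomial on every class of bounded
mim-width.

In this paper we show that the answer is negative. Specifically:
\begin{itemize}
\item \emph{For every constant $K$, it is NP-hard to distinguish graphs of
linear mim-width at most $2$ and linear sim-width at most $1$ from graphs of
sim-width greater than $K$.}

Sim-width is a lower bound on mim-width, and the linear variants are upper
bounds on the general ones. So this single gap rules out all choices of $f$ and
$g$ for all four parameters. The largest gaps known before for graphs of bounded
width were $2$ versus $3$ for mim-width and $1$ versus $2$ for
sim-width~\cite{DLN}.

\item \emph{Unless $\NP\subseteq\QP$, not even a quasi-polynomial algorithm
finds a decomposition of width $2^{(\log N)^{1-\epsilon}}$ for these graphs.}

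Here QP denotes quasi-polynomial time. This excludes the natural fallback of
computing a decomposition of polylogarithmic mim-width and then running the
dynamic program in quasi-polynomial time.

\item \emph{For all fixed $r\ge1$ and $C$, unless $\PP=\NP$, no polynomial-time
algorithm finds a decomposition with \KC\ tables of size at most $N^C$ on graphs
of linear mim-width at most $3$.}

The table size at a cut is the number of different ways in which centers on one
side can cover the other side. For $r=1$ its logarithm defines
Boolean-width~\cite{BTV11}. A decomposition can have large mim-width and still
have small tables, so this does not follow from the first item. It shows that
mim-width is not simply the wrong quantity to optimize.
\end{itemize}
Table~\ref{tab:results} collects the bounds. We stress that they concern the
computation of a decomposition. We do not show that \KC\ itself is hard on these
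graphs, and we return to this point in Section~\ref{sec:concl}.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Promised & \multicolumn{2}{c|}{Cannot be achieved, assuming} & Theorem\\
 & optimum & $\PP\ne\NP$ & $\NP\not\subseteq\QP$ & \\ \hline
(linear) mim-width & $\le2$ & $O(1)$ & $\Gamma$ & \ref{thm:mim}\\ \hline
(linear) sim-width & $\le1$ & $O(1)$ & $\Gamma$ & \ref{thm:mim}\\ \hline
Boolean-width & $O(\log N)$ & $O(\log N)$ & $\Gamma$ & \ref{thm:tables}\\ \hline
\KC\ table size & $O(N^6)$ & $N^{O(1)}$ & $2^{\Gamma}$ & \ref{thm:tables}\\ \hline
\end{tabular}
\caption{Our lower bounds for polynomial-time algorithms, with
$\Gamma=2^{(\log N)^{1-\epsilon}}$. The constants in the $\PP\ne\NP$ column are
arbitrary.}\label{tab:results}
\end{table}

\subparagraph{Related Work:} Tight bounds for \KC\ with fixed $r$ were given for
treewidth in~\cite{BL} and for clique-width in~\cite{KLP}. They were recently
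extended to continuous versions of the problem~\cite{HM}, while~\cite{LM} gives
lower bounds for domination parameterized by rank-width. Sim-width was
introduced in~\cite{KKST}.

S{\ae}ther and Vatshelle~\cite{SV} showed that mim-width is W[1]-hard to
compute, and that it has no polynomial-time constant-factor approximation unless
$\NP=\mathrm{ZPP}$. Their instances have unbounded width, so this leaves the
question above open. Bergougnoux, Bonnet and Duron~\cite{BBD} gave the first
hardness result for bounded width: it is NP-hard to distinguish linear mim-width
at most $1211$ from sim-width at least $1216$. Dupr\'e la Tour, Lafond and
Ndiaye~\cite{DLN} then proved NP-hardness of recognizing mim-width at most $2$
and sim-width $1$, also for the linear variants. To our knowledge, no earlier
result excluded even a $2$-approximation in time $N^{g(w)}$.

We borrow three ideas. Adding many dummy edges, so that induced matchings are
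confined to a single gadget, is a device of~\cite{BBD}. Amplifying a gap by
recursive series-parallel substitution was done by Kasperski and
Zieli\'nski~\cite{KZ} for min-max path and cut problems. Obtaining large girth
by greedily connecting distant objects goes back to Erd\H{o}s and
Sachs~\cite{ES}.

\section{Definitions and Preliminaries}\label{sec:prel}

Graphs are finite, simple and undirected, and logarithms are to base $2$. Let
$G=(V,E)$ have $N$ vertices and let $A\subseteq V$. We say that $A$
\emph{splits} a set $X$ if both $X\cap A$ and $X\setminus A$ are non-empty, and
that $A$ \emph{cuts} an edge if it splits its pair of endpoints.

A \emph{cut matching} of size $p$ for $A$ consists of vertices
$x_1,\dots,x_p\in A$ and $y_1,\dots,y_p\notin A$ such that $x_ay_b\in E$ if and
only if $a=b$. It is \emph{strong} if, in addition, $\{x_1,\dots,x_p\}$ and
$\{y_1,\dots,y_p\}$ are independent sets.

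A \emph{branch decomposition} of $G$ is a tree of maximum degree at most $3$
whose leaves are the vertices of $G$. Each edge of the tree partitions the
leaves into two sets, called its \emph{sides}. The \emph{mim-width} of the
decomposition is the largest size of a cut matching for a side. Its
\emph{sim-width} is the largest size of a strong cut matching for a side. The
mim-width and sim-width of $G$ are the minima over all decompositions. The
\emph{linear} variants use a linear order of $V$ in place of the tree, and its
prefixes in place of the sides. An order yields a branch decomposition of the
same width, whose sides are prefixes, singletons and their complements.

For $r\ge1$ and $X\subseteq V$, let $N_r[X]$ be the set of vertices at distance
at most $r$ from $X$. Define
\[
\tau_r(A)=\bigl|\{\,N_r[X]\setminus A : X\subseteq A\,\}\bigr|.
\]
The \emph{$r$-table size} of a decomposition is the maximum of $\tau_r(A)$ over
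its sides. The \emph{Boolean-width} of a decomposition is the logarithm of its
$1$-table size, and that of a graph is the minimum over its decompositions. The
following known facts explain the role of these notions. They are not used in
the reduction.

\begin{lemma}[\cite{BTV11,BV,JKST}]\label{lem:known}
Given a branch decomposition of $r$-table size $\tau$, \KC\ can be solved in
time polynomial in $N$ and $\tau$. A decomposition of mim-width $w$ has
$1$-table size at most $(N+1)^w$, and $r$-table size at most $(N+1)^{2w}$ for
every $r$.
\end{lemma}

The first statement is the \textsc{Dominating Set} algorithm of~\cite{BTV11},
applied to the $r$-th power of $G$. The bound for $r=1$ is from~\cite{BV}. The
general bound follows because taking a power at most doubles the mim-width of a
decomposition~\cite{JKST}.

An \emph{obstruction} for $A$ is a cut matching of size $3$ or a strong cut
matching of size $2$. An order of $V$ is \emph{narrow} if no prefix has an
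obstruction. A graph with a narrow order has linear mim-width at most $2$ and
linear sim-width at most $1$.

\begin{lemma}\label{lem:obstruction}
The vertex set of an obstruction in $G$ is the vertex set of a cycle of length
$4$ or $6$ in the complement of $G$.
\end{lemma}
\begin{proof}
For a cut matching of size $3$ the cycle is $x_1y_2x_3y_1x_2y_3$. For a strong
cut matching of size $2$ it is $x_1x_2y_1y_2$.
\end{proof}

We also need two standard facts. The second is a weak form of Harper's
inequality~\cite{Har}.
\begin{enumerate}[(F1)]
\item A tree of maximum degree at most $3$ with $m\ge2$ marked leaves has an
edge with at least $m/3$ marked leaves on each side.
\item In the $h$-dimensional hypercube, at least $|I|$ edges leave any set $I$
of at most $2^{h-1}$ vertices.
\end{enumerate}

Finally, we write $\QP=\mathrm{DTIME}(2^{(\log n)^{O(1)}})$ and
$\SUBEXP=\bigcap_{\delta>0}\mathrm{DTIME}(2^{n^\delta})$.

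\section{Mim-width and Sim-width}\label{sec:mim}

Throughout this section, $F$ is an instance of \COL\ with $n\ge2$ vertices, none
of them isolated, and $d\ge1$ is an integer. We construct a graph $G$ of size
$n^{O(d)}$. It will have a narrow order if $F$ is $3$-colorable, and sim-width
at least $2^d$ otherwise.

The reduction has two stages. In Section~\ref{sec:single} we obtain this gap for
a restricted family of cuts, those that keep certain groups of vertices
together. In Section~\ref{sec:global} we force every branch decomposition to
contain such a cut. Each vertex we create is labeled as a \emph{facility} or a
\emph{client}. These labels matter only for the table sizes in
Section~\ref{sec:tables}.

\subsection{A gap for a single cut}\label{sec:single}

Cut matchings add up under disjoint union. If instead we join several graphs by
all possible edges, every obstruction stays inside one of them. We alternate the
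two operations. A monochromatic edge of $F$ will make a cut split both halves of
a disjoint union, which doubles the matching at every level of the recursion. A
proper coloring will let us split only one half at a time, so that nothing
accumulates.

\subparagraph{Coloring gadget $\hat H_j$:} For $j=0,\dots,d$ we define a graph
$\hat H_j$ and a set $U_j$ of \emph{positions} with two distinguished elements
$s,t$. Each vertex of $\hat H_j$ lies at one position.

Let $U_0=\{s,t\}$. The graph $\hat H_0$ has facilities $p_1,\dots,p_n$ at $s$
and clients $q_1,\dots,q_n$ at $t$. Its edges are the pairs $p_aq_b$ with
$b\le a$.

For $j\ge1$, and for each $v\in V(F)$ and $c\in\{1,2,3\}$, take a copy $U^{v,c}$
of $U_{j-1}$, with distinguished positions $s^{v,c},t^{v,c}$. We obtain $U_j$ by
adding two positions $s,t$ and identifying, for every $v$,
\[
s=s^{v,1},\qquad t^{v,1}=s^{v,2},\qquad t^{v,2}=s^{v,3},\qquad t^{v,3}=t.
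\]
For each edge $e=vw$ of $F$ and each $c\in\{1,2,3\}$, take two new copies
$H^{e,v,c}$ and $H^{e,w,c}$ of $\hat H_{j-1}$. Their vertices lie at the
corresponding positions of $U^{v,c}$ and $U^{w,c}$, respectively. Let $P^{e,c}$
be the disjoint union of these two copies. The graph $\hat H_j$ consists of all
the graphs $P^{e,c}$, together with all edges between different ones.

We have $|V(\hat H_j)|=2n(6|E(F)|)^j$. Since $F$ has no isolated vertices, every
position holds at least one vertex.

A \emph{state} is a set $S\subseteq U_j$ with $s\in S$ and $t\notin S$. We write
$A_S$ for the set of vertices of $\hat H_j$ whose position is in $S$.

\begin{lemma}\label{lem:gadget-fwd}
If $F$ is $3$-colorable, then for every $j$ there are a state $S$ and a narrow
order of $\hat H_j$ that has $A_S$ as a prefix.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$, take $S=\{s\}$ and list the facilities
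before the clients. An edge cut by a prefix has its facility in the prefix. The
neighborhoods of the facilities are nested, so no prefix has a cut matching of
size $2$.

Let $j\ge1$, let $S'$ and $<'$ be the state and order for $\hat H_{j-1}$, and
let $\phi$ be a proper $3$-coloring of $F$. We let $S$ contain all of $U^{v,c}$
if $c<\phi(v)$, the copy of $S'$ in $U^{v,c}$ if $c=\phi(v)$, and nothing of
$U^{v,c}$ if $c>\phi(v)$. Under this rule $s^{v,c}\in S$ exactly when
$c\le\phi(v)$, and $t^{v,c}\in S$ exactly when $c<\phi(v)$. So the rule agrees
on identified positions and defines a state. In the three cases we call the copy
$H^{e,v,c}$ \emph{early}, \emph{chosen} and \emph{late}, respectively.

The order of $\hat H_j$ lists, one copy after another:
\begin{enumerate}[1)]
\item the early copies;
\item the parts of the chosen copies that lie in $A_S$;
\item the remaining parts of the chosen copies;
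\item the late copies.
\end{enumerate}
Each copy or part is listed according to $<'$. As $A_{S'}$ is a prefix of $<'$,
the resulting order agrees with $<'$ on every copy. The first two groups form
$A_S$, which is therefore a prefix.

We claim that no prefix splits both copies in some $P^{e,c}$. Since $\phi$ is
proper, one of the two copies is early or late, and so occupies an interval of
the order. The other copy lies entirely before or entirely after this interval.
Indeed, either it is an interval too, or it is chosen and lies after all early
copies and before all late ones. This proves the claim.

Now suppose that some prefix $A$ has an obstruction. The complement of
$\hat H_j$ has no edge between different graphs $P^{e,c}$, so by
Lemma~\ref{lem:obstruction} the obstruction lies in one of them. Each of its
matching edges lies in one of the two copies and is cut by $A$. By the claim,
the whole obstruction lies in one copy. This contradicts the narrowness of $<'$.
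\end{proof}

\begin{lemma}\label{lem:gadget-bwd}
Given a state $S$ of $\hat H_j$, we can find in time polynomial in the size of
$\hat H_j$ one of the following:
\begin{enumerate}[a)]
\item a proper $3$-coloring of $F$;
\item $2^j$ disjoint induced copies of $\hat H_0$ in $\hat H_j$, with no edges
between different copies, whose facilities are all in $A_S$ and whose clients
are all outside $A_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j=0$ the only state is $\{s\}$, and b) holds. Let $j\ge1$. For each
$v\in V(F)$, the sequence $s,t^{v,1},t^{v,2},t$ starts in $S$ and ends outside
it. Hence there is a color $c=\phi(v)$ with $s^{v,c}\in S$ and
$t^{v,c}\notin S$. If $\phi$ is proper, we return it.

Otherwise, some edge $e=vw$ has $\phi(v)=\phi(w)=c$. Then $S\cap U^{v,c}$ and
$S\cap U^{w,c}$ are states of $H^{e,v,c}$ and $H^{e,w,c}$, and we recurse on
both. If neither call returns a coloring, each returns $2^{j-1}$ copies of
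$\hat H_0$. There are no edges between $H^{e,v,c}$ and $H^{e,w,c}$, so together
these copies give b). The total number of calls is less than $2^{j+1}$.
\end{proof}

\subsection{A gap for all decompositions}\label{sec:global}

A branch decomposition has no reason to keep together the vertices that share a
position. We cannot punish every such violation, since a single vertex can
always be moved across a cut at little cost. Instead, we take many copies of
$\hat H_d$ and tie together the vertices of each position by paths. We then
group the edges of these paths into large induced matchings. A cut that respects
none of the copies it crosses must cut many edges of one matching. To keep the
new matchings from creating obstructions in the intended order, we arrange the
copies and matchings so that they form no short cycles.

We use the parameters
\[
M=|V(\hat H_d)|,\qquad \Lambda=2^d\lceil\log n\rceil,\qquad B=50\Lambda Mh^2,
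\]
where $h$ is the least positive integer for which $2^h\ge10^6B^7$.

\subparagraph{Rows and cells:} We call the vertices of the $h$-dimensional
hypercube \emph{hubs}, and number them $1,\dots,2^h$ arbitrarily. For each
hypercube edge $ij$ with $i<j$ we make a copy $H^{ij}$ of $\hat H_d$, called a
\emph{row}. We partition the vertices of the rows into \emph{cells} and give
each cell a set of hubs, its \emph{footprint}:
\begin{itemize}
\item The \emph{hub cell} of $i$ contains the vertices at position $s$ in the
rows $H^{ij}$ with $i<j$, and the vertices at position $t$ in the rows $H^{ji}$
with $j<i$. Its footprint is $\{i\}$.
\item For each row $H^{ij}$ and each $u\in U_d\setminus\{s,t\}$, the vertices of
$H^{ij}$ at position $u$ form an \emph{inner cell}. Its footprint is $\{i,j\}$.
\end{itemize}
Every cell is non-empty and meets at most $h$ rows.

\subparagraph{Links:} We list the vertices of each cell in an arbitrary order,
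and connect every two consecutive ones by a path with new internal vertices. The
path has $6$ edges if its ends are both facilities or both clients, and $7$
edges otherwise. We label the new vertices so that facilities and clients
alternate along the path, and we add them to the cell.

The edges of these paths are called \emph{links}, and each link inherits the
footprint of its cell. The links of a cell form a path through all of its
vertices, so each vertex lies in at most two links. There are at most
$7h2^{h-1}M$ links in total. At most $7hM$ links have a given hub in their
footprint, since their cells are built on the $h$ rows incident to that hub.

\subparagraph{Bundles:} We now partition the links into \emph{bundles}. The
footprint of a bundle is the union of the footprints of its links. A
\emph{container} is the vertex set of a row or of a bundle. Let $Y$ be the
auxiliary graph in which two vertices are adjacent when they lie in a common
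container.

Initially, each link is a bundle by itself. Call a bundle \emph{small} if it has
fewer than $B$ links. As long as there are two small bundles that have disjoint
footprints and are at distance at least $6$ in the current graph $Y$, we merge
them. At all times, each bundle has fewer than $2B$ links, and these links are
vertex-disjoint and have pairwise disjoint footprints.

\begin{lemma}\label{lem:girth}
At all times, two containers share at most one vertex, and every cycle of length
at most $6$ in $Y$ lies in a single container.
\end{lemma}
\begin{proof}
Initially the rows are disjoint and every link has an end outside the rows, so
the first statement holds. A cycle that is not inside a row uses a link. The new
vertices have degree $2$ in $Y$, so the cycle traverses an entire path of at
least $6$ links. It needs a further edge to close, so its length is at least
$7$.

Suppose both statements hold just before two bundles with vertex sets $C$ and
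$C'$ are merged. No other container meets both $C$ and $C'$, as they are at
distance at least $6$. So the first statement is preserved.

For the second, consider a cycle of length at most $6$ after the merge. If it
uses no new edge, it lies in an old container, and hence in a current one. So
assume it uses a new edge, which goes between $C$ and $C'$, and that it is not
contained in $C\cup C'$. Then it contains a path $P$ with two distinct ends in
$C\cup C'$, at least one internal vertex, and no internal vertex in $C\cup C'$.
This path uses only old edges and has length at most $5$. Its ends are therefore
both in $C$ or both in $C'$, say in $C$. Together with the edge between its
ends, $P$ forms an old cycle of length at most $6$, which lies in an old
container. That container shares two vertices with $C$, so it is $C$. But $P$
has a vertex outside $C$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bundles}
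At the end of the process there are at most $7h2^{h-1}M/B+10^6B^6$ bundles.
\end{lemma}
\begin{proof}
The first term bounds the number of bundles that are not small. Fix a small
bundle $C$, if there is one. Since no merge is possible, every small bundle is
within distance $5$ of $C$ in $Y$, or has a footprint that meets that of $C$.

A vertex lies in at most one row and at most two bundles, so its closed
neighborhood in $Y$ has at most $M+8B\le9B$ vertices. As $C$ has fewer than $2B$
vertices, at most $2B(9B)^5$ vertices are within distance $5$ of it. These lie
in at most $4B(9B)^5$ bundles. The footprint of $C$ has fewer than $2B$ hubs, so
it meets the footprints of at most $2B\cdot7hM\le B^2$ bundles. Finally,
$4B(9B)^5+B^2\le10^6B^6$.
\end{proof}

\subparagraph{Global construction:} The vertices of $G$ are all the vertices of
the cells. Its edges are as follows:
\begin{itemize}
\item Two vertices of the same row are adjacent exactly when they are adjacent
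in that copy of $\hat H_d$.
\item Two vertices of the same bundle are adjacent exactly when they form one of
its links.
\item Two vertices that lie in no common container are adjacent.
\end{itemize}
By Lemma~\ref{lem:girth} these rules do not conflict. Each row induces a copy of
$\hat H_d$, each bundle induces a matching, and the complement of $G$ is a
subgraph of $Y$.

\begin{lemma}\label{lem:fwd}
If $F$ is $3$-colorable, then $G$ has a narrow order.
\end{lemma}
\begin{proof}
Take the state $S$ and the order of $\hat H_d$ from Lemma~\ref{lem:gadget-fwd}.
In each row, call the copy of $A_S$ the \emph{front} and the rest the
\emph{back}.

Our order of $G$ consists of one \emph{segment} for each hub, in increasing
order of hubs. Segment $i$ lists the fronts of the rows $H^{ij}$ with $i<j$ and
the backs of the rows $H^{ji}$ with $j<i$, each in the order of
Lemma~\ref{lem:gadget-fwd}. The front of a row precedes its back, so every row
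appears in a narrow order.

Since $s\in S$ and $t\notin S$, the row vertices of the hub cell of $i$ all lie
in segment $i$. The row vertices of an inner cell of $H^{ij}$ lie all in the
front or all in the back, so all in segment $i$ or all in segment $j$. We insert
the remaining vertices of each cell anywhere in the segment that holds its row
vertices. Now every link lies within a single segment, whose hub belongs to the
link's footprint. The links of a bundle have disjoint footprints, so they lie in
different segments. A prefix splits at most one segment, and therefore cuts at
most one link of each bundle.

Suppose that a prefix has an obstruction. By Lemma~\ref{lem:obstruction} its
vertices form a cycle of length at most $6$ in $Y$, so by Lemma~\ref{lem:girth}
they lie in a single container. This container is not a row, because rows appear
in narrow orders. It is not a bundle either, because the obstruction would then
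contain two cut links of that bundle. This is a contradiction.
\end{proof}

For the converse, call a set $A\subseteq V(G)$ \emph{heavy} if both of the
following hold:
\begin{enumerate}[(H1)]
\item $A$ has a strong cut matching of size $2^d$, with its facilities in $A$
and its clients outside $A$, in which every edge joins a facility to a client.
\item As $X$ ranges over the sets of facilities in $A$, the set of clients
outside $A$ that have a neighbor in $X$ takes at least $n^{2^d}$ different
values.
\end{enumerate}
We allow the tree in the next lemma to have extra leaves, as this will be
convenient in Section~\ref{sec:tables}.

\begin{lemma}\label{lem:bwd}
Given a tree of maximum degree at most $3$ whose leaves include $V(G)$, we can
find in polynomial time either a proper $3$-coloring of $F$, or a side of an
edge whose intersection with $V(G)$ is heavy.
\end{lemma}
\begin{proof}
Mark one vertex in each hub cell. By (F1), some edge of the tree has at least
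$2^h/3$ marked vertices on each side. We identify these two sides with their
intersections with $V(G)$, and distinguish two cases.

\emph{Case 1: some bundle has at least $2\Lambda$ links that are cut.} Every
link joins a facility to a client, so at least $\Lambda$ of these links have
their facility on the same side $A$. A bundle induces a matching, so these links
form a strong cut matching for $A$. This gives (H1), as $\Lambda\ge2^d$.
Different subsets of their facilities are adjacent to different subsets of their
clients. This gives (H2), as $2^\Lambda\ge n^{2^d}$.

\emph{Case 2: every bundle has fewer than $2\Lambda$ links that are cut.} Call a
row \emph{spoiled} if it meets a cell that is split. A split cell contains a cut
link, because its links form a path through all its vertices. A cell meets at
most $h$ rows. By Lemma~\ref{lem:bundles} and the choice of $B$ and $h$, the
number of spoiled rows is at most
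\[
2\Lambda h\left(\frac{7h2^{h-1}M}{B}+10^6B^6\right)
\;\le\;\frac{7}{50}\,2^h+\frac{10^6B^7}{25}
\;\le\;\frac{9}{50}\,2^h\;<\;\frac{2^h}{3}.
\]
On the other hand, by (F2), at least $2^h/3$ hypercube edges join two hubs whose
marked vertices are on different sides. So one of these edges, say $ij$ with
$i<j$, has a row that is not spoiled.

Let $A$ be the side that contains the marked vertex of $i$. No cell meeting
$H^{ij}$ is split. Hence the vertices of $H^{ij}$ at any one position are all in
$A$ or all outside $A$. Those at $s$ are in $A$, and those at $t$ are not. In
other words, $A\cap V(H^{ij})=A_S$ for a state $S$.

We apply Lemma~\ref{lem:gadget-bwd} to $S$. If it returns a coloring, we are
done. Otherwise we obtain $2^d$ copies of $\hat H_0$, with no edges between them,
with their facilities in $A$ and their clients outside $A$. One edge from each
copy gives (H1). The $n$ facilities of a copy have distinct neighborhoods within
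that copy. So the $n^{2^d}$ ways of choosing one facility from each copy give
(H2).
\end{proof}

\begin{lemma}\label{lem:size}
There is an absolute constant $\gamma$ such that the number $N$ of vertices of
$G$ satisfies $2^d\le N\le n^{\gamma d}$. The graph $G$ can be constructed in
time $n^{O(d)}$.
\end{lemma}
\begin{proof}
We have $2^d\le M\le2n(3n^2)^d$, so $\Lambda M=n^{O(d)}$. The condition on $h$
reads $2^h/h^{14}\ge10^6(50\Lambda M)^7$, which holds for some
$h=O(\log(\Lambda M))$. Hence $2^h=n^{O(d)}$, and
$M\le N\le7h2^{h-1}M=n^{O(d)}$. There are fewer merges than links, and each
merge is found in time polynomial in $N$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:mim}
Let $\mathcal G$ be the class of graphs that have linear mim-width at most $2$
and linear sim-width at most $1$. For a bound $K$, consider two tasks on
$N$-vertex graphs: distinguishing the graphs in $\mathcal G$ from those of
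sim-width greater than $K$, and finding a branch decomposition of sim-width at
most $K$ for a given graph in $\mathcal G$.
\begin{enumerate}[(i)]
\item For every constant $K\ge1$ the first task is NP-hard, and neither task can
be solved in polynomial time unless $\PP=\NP$.
\item For every $0<\epsilon<1$ and $K=2^{(\log N)^{1-\epsilon}}$, neither task
can be solved in quasi-polynomial time unless $\NP\subseteq\QP$.
\item If $1\le K\le N^{o(1/\log\log N)}$, neither task can be solved in
polynomial time unless $\NP\subseteq\SUBEXP$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $F$, we construct $G$ for a value of $d$ with $2^d>K$. If $F$ is
$3$-colorable, then $G\in\mathcal G$ by Lemma~\ref{lem:fwd}. If it is not, then
$G$ has sim-width at least $2^d$ by Lemma~\ref{lem:bwd} and (H1). So an
algorithm for the first task decides whether $F$ is $3$-colorable.

Given an algorithm for the second task, we run it on $G$ for its time bound and
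apply Lemma~\ref{lem:bwd} to its output, if that is a decomposition. When $F$ is
$3$-colorable, the output has no heavy side, so we obtain a proper coloring. We
accept exactly when we obtain one.

It remains to choose $d$, where we may assume that $n$ is large. For (i) we take
a constant, and the reduction is polynomial by Lemma~\ref{lem:size}.

For (ii), let $b=\lceil2/\epsilon\rceil$ and $d=\lceil(\log n)^b\rceil$. Then
$\log N=O((\log n)^{b+1})$. Since $(b+1)(1-\epsilon)<b$, we get
$(\log N)^{1-\epsilon}<d$. A running time that is quasi-polynomial in $N$ is
also quasi-polynomial in $n$.

For (iii), fix $\delta>0$ and let $d=\lceil n^\delta\rceil$. By
Lemma~\ref{lem:size}, $\log N\le\gamma d\log n$ and
$\log\log N\ge\delta\log n$. Hence $\log K=o(d)$. We thus solve \COL\ in time
$2^{O(n^\delta\log n)}$, for every $\delta>0$.
\end{proof}

\begin{corollary}\label{cor:noxp}
Consider any one of mim-width, sim-width, linear mim-width and linear sim-width.
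Unless $\PP=\NP$, there are no functions $f,g$ and no algorithm that, given $w$
and a graph of width at most $w$, outputs a decomposition of width at most
$f(w)$ in time $N^{g(w)}$.
\end{corollary}
\begin{proof}
With $w=2$, such an algorithm solves the second task of Theorem~\ref{thm:mim}(i)
in polynomial time, for $K=\max\{1,f(2)\}$.
\end{proof}

\begin{corollary}\label{cor:bip}
Theorem~\ref{thm:mim} remains true if $\mathcal G$ is replaced by the class of
bipartite graphs of linear mim-width at most $4$ and we assume $K\ge4$.
\end{corollary}
\begin{proof}
Delete from $G$ all edges between two facilities and all edges between two
clients. Property (H1) is preserved. A cut matching for $A$ in the new graph
divides into the edges whose facility is in $A$ and those whose client is in
$A$. Each part is a cut matching for $A$ in $G$. So the order of
Lemma~\ref{lem:fwd} has mim-width at most $4$ in the new graph.
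\end{proof}

\section{Boolean-width and the Tables of $(k,r)$-Center}\label{sec:tables}

By Lemma~\ref{lem:known}, any decomposition of polynomial $r$-table size solves
\KC\ in polynomial time, even if its mim-width is unbounded. One could hope to
bypass Theorem~\ref{thm:mim} by searching for such a decomposition directly. We
now show that this is also hard, for every radius.

\subparagraph{Construction:} Fix $r\ge1$. We obtain $G_r$ from the graph $G$ of
Section~\ref{sec:global} by attaching to each client $y$ a pendant path with
$r-1$ new vertices. Let $y^*$ be the far end of this path. For $r=1$ we have
$y^*=y$ and $G_1=G$.

\begin{lemma}\label{lem:r-fwd}
If $F$ is $3$-colorable, then $G_r$ has linear mim-width at most $3$.
\end{lemma}
\begin{proof}
Take the order of Lemma~\ref{lem:fwd} and insert each pendant path, in its
natural order, directly after its client. A prefix cuts at most one edge of the
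pendant paths. The other edges of a cut matching form a cut matching for a
prefix of the order of $G$, so there are at most two of them.
\end{proof}

\begin{lemma}\label{lem:r-bwd}
Given a branch decomposition of $G_r$ of $r$-table size less than $n^{2^d}$, we
can find a proper $3$-coloring of $F$ in polynomial time.
\end{lemma}
\begin{proof}
Let each facility of $G$ be represented by its own leaf, and each client $y$ by
the leaf $y^*$. Under this identification the leaves of the tree include $V(G)$,
so Lemma~\ref{lem:bwd} applies. Suppose that it returns a side $A$ rather than a
coloring. A facility $x$ is within distance $r$ of $y^*$ in $G_r$ exactly when
$x$ and $y$ are adjacent in $G$. Hence (H2) gives $\tau_r(A)\ge n^{2^d}$, a
contradiction.
\end{proof}

\begin{theorem}\label{thm:tables}
Fix $r\ge1$, and consider $N$-vertex graphs of linear mim-width at most $3$, or
at most $2$ if $r=1$. Each of them has a branch decomposition of $r$-table size
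at most $(N+1)^6$. However:
\begin{enumerate}[(i)]
\item For every constant $C$, no polynomial-time algorithm finds for each of
them a decomposition of $r$-table size at most $N^C$, unless $\PP=\NP$.
\item For every $0<\epsilon<1$, no quasi-polynomial algorithm finds for each of
them a decomposition of $r$-table size at most $2^{2^{(\log N)^{1-\epsilon}}}$,
unless $\NP\subseteq\QP$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:known}. For the lower bounds we may
assume that $n\ge r$, so that $G_r$ has $N\le n^{\gamma d+1}$ vertices. For (i),
choose a constant $d$ with $2^d>C(\gamma d+1)$, which gives $N^C<n^{2^d}$. For
(ii), choose $d$ as in the proof of Theorem~\ref{thm:mim}(ii). For large $n$ this
gives $(\log N)^{1-\epsilon}<d$, so the bound on the table size is again less
than $n^{2^d}$.

Now run the supposed algorithm on $G_r$ for its time bound. If $F$ is
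$3$-colorable, then $G_r$ satisfies the promise, by Lemma~\ref{lem:r-fwd}, or by
Lemma~\ref{lem:fwd} when $r=1$. Lemma~\ref{lem:r-bwd} then turns the output into
a proper coloring. We accept exactly when we obtain one.
\end{proof}

\begin{corollary}\label{cor:bool}
Let $b$ denote the Boolean-width of the input graph. Unless $\PP=\NP$, no
algorithm finds a decomposition of Boolean-width $O(b+\log N)$ in time
$2^{O(b)}N^{O(1)}$. Unless $\NP\subseteq\QP$, no algorithm finds one of
Boolean-width $(b+\log N)^{O(1)}$ in time $2^{b^{O(1)}}N^{O(1)}$.
\end{corollary}
\begin{proof}
Graphs of linear mim-width at most $2$ have $b\le2\log(N+1)$ by
Lemma~\ref{lem:known}. On these graphs, the two algorithms would contradict
parts (i) and (ii) of Theorem~\ref{thm:tables}, respectively, for $r=1$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The structural algorithms for \KC\ first obtain a decomposition and then run a
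dynamic program on it. For treewidth, clique-width and rank-width the first step
can be carried out approximately. We have shown that this is no longer so for
the more general parameters on which the second step still works:
\begin{itemize}
\item Mim-width, and likewise sim-width, cannot be approximated within any
function of the optimum in XP time, unless $\PP=\NP$.
\item For mim-width $2$, even width $2^{(\log N)^{1-\epsilon}}$ is out of reach,
unless $\NP\subseteq\QP$.
\item For every $r$, a decomposition with polynomial \KC\ tables cannot be found
in polynomial time even when one exists, unless $\PP=\NP$.
\end{itemize}
The main remaining question is whether \KC\ can be solved in polynomial time on
graphs of bounded mim-width by a method that never constructs a decomposition.
An ordinary NP-hardness proof cannot rule this out unless
$\NP=\mathrm{coNP}$. Indeed, by Lemma~\ref{lem:known}, a decomposition of
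bounded mim-width is a polynomial-time certificate for no-instances as well as
for yes-instances.

We also leave open whether the gap can be raised to $N^{\Omega(1)}$ assuming only
$\PP\ne\NP$, and whether decompositions of bounded mim-width can be found for
graphs of mim-width $1$.

\begin{thebibliography}{99}

\bibitem{BV} R.~Belmonte and M.~Vatshelle. Graph classes with structured
neighborhoods and algorithmic applications. \emph{Theoret. Comput. Sci.} 511,
2013.

\bibitem{BBD} B.~Bergougnoux, \'E.~Bonnet and J.~Duron. Mim-width is
paraNP-complete. In \emph{ICALP}, 2025.

\bibitem{BDJ} B.~Bergougnoux, J.~Dreier and L.~Jaffke. A logic-based algorithmic
meta-theorem for mim-width. In \emph{SODA}, 2023.

\bibitem{BL} G.~Borradaile and H.~Le. Optimal dynamic program for $r$-domination
problems over tree decompositions. In \emph{IPEC}, 2016.

\bibitem{BTV11} B.-M.~Bui-Xuan, J.~A.~Telle and M.~Vatshelle. Boolean-width of
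graphs. \emph{Theoret. Comput. Sci.} 412, 2011.

\bibitem{BTV13} B.-M.~Bui-Xuan, J.~A.~Telle and M.~Vatshelle. Fast dynamic
programming for locally checkable vertex subset and vertex partitioning
problems. \emph{Theoret. Comput. Sci.} 511, 2013.

\bibitem{DLN} M.~Dupr\'e la Tour, M.~Lafond and N.~Ndiaye. On the hardness of
recognizing graphs of small mim-width and its variants. Preprint, 2025.

\bibitem{ES} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener
Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ.
Halle-Wittenberg Math.-Natur. Reihe} 12, 1963.

\bibitem{Har} L.~H.~Harper. Optimal assignments of numbers to vertices.
\emph{J. SIAM} 12, 1964.

\bibitem{HM} T.~A.~Hartmann and D.~Marx. Independence and domination on
bounded-treewidth graphs: integer, rational, and irrational distances.
arXiv:2606.04572.

\bibitem{JKST} L.~Jaffke, O.~Kwon, T.~J.~F.~Str{\o}mme and J.~A.~Telle.
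Mim-width III. Graph powers and generalized distance domination problems.
\emph{Theoret. Comput. Sci.} 796, 2019.

\bibitem{KKST} D.~Y.~Kang, O.~Kwon, T.~J.~F.~Str{\o}mme and J.~A.~Telle. A width
parameter useful for chordal and co-comparability graphs. \emph{Theoret. Comput.
Sci.} 704, 2017.

\bibitem{KZ} A.~Kasperski and P.~Zieli\'nski. On the approximability of minmax
(regret) network optimization problems. \emph{Inform. Process. Lett.} 109, 2009.

\bibitem{KLP} I.~Katsikarelis, M.~Lampis and V.~Th.~Paschos. Structural
parameters, tight bounds, and approximation for $(k,r)$-center. \emph{Discrete
Appl. Math.} 264, 2019. arXiv:1704.08868.

\bibitem{LM} C.~Liu and B.~Meng. Lower bounds for domination-type problems
parameterized by rank-width. arXiv:2608.18854.

\bibitem{OS} S.~Oum and P.~Seymour. Approximating clique-width and branch-width.
\emph{J. Combin. Theory Ser. B} 96, 2006.

\bibitem{SV} S.~H.~S{\ae}ther and M.~Vatshelle. Hardness of computing width
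parameters based on branch decompositions over the vertex set. \emph{Theoret.
Comput. Sci.} 615, 2016.

\bibitem{Vat} M.~Vatshelle. \emph{New Width Parameters of Graphs}. PhD thesis,
University of Bergen, 2012.

\end{thebibliography}

\end{document}
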